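# Evaporation of excess atoms from an imbalanced quasi-one-dimensional binary Bose-Einstein condensate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We use the coupled 1D Gross-Pitaevskii equations to study two self-repulsive, mutually attractive condensates after their release from a trap. Let $\rho$ be the total density and $N_1$ the number of minority atoms. For every initial state of finite energy and every $1<p\le 5/4$, we prove that the long-time average of $\int\rho^p\,dx$ is at most $C(p-1)^{-2}N_1^{2p-1}$. The constant $C$ depends neither on the number of majority atoms nor on the energy. Hence any region of length $R$, moving or not, retains on average at most $CN_1\ln^2(2+N_1R)$ atoms. The power of $N_1$ is optimal at arbitrarily large imbalance, and the value $p=1$ cannot be included. The proof rests on a Morawetz-type inequality whose multiplier adapts to the clusters formed by the solution.

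## I. Introduction

Two self-repulsive Bose-Einstein condensates in a narrow waveguide can bind each other into a *symbiotic soliton* [1,2]. Ismailov, Baizakov, Abdullaev and Salerno [3] considered imbalanced mixtures, in which the excess atoms are held by an external potential. In a simulation with absorbing boundaries they found that, once the trap is removed, the excess atoms leave and a soliton remains. The release of imbalanced quantum droplets has also been studied numerically [4,5]. Such calculations concern particular initial states and finite times. They leave open whether evaporation always occurs, and whether a larger or more excited cloud can leave more atoms behind.

The closest rigorous results concern a single component in a fixed attractive potential. Tao [6] showed that radial solutions of a defocusing Schrödinger equation in dimension $d\ge11$ radiate all but a bounded amount of mass and energy. Lenzmann and Lewin [7] showed that, in Hartree theory, a nucleus of charge $Z$ retains at most $4Z$ electrons in time average. Both proofs use a weight centered at the potential. A self-bound mixture has no such center, since the minority component can move, spread and split. The interaction Morawetz identity [8,9] and the pseudo-conformal law [10] need no center, but they control $\int\rho^3$ and $\int\rho^2$. The resulting bounds on the number of atoms in a region of length $R$ grow as a power of $R$.

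Our aim is to prove evaporation for all initial states, by controlling $\int\rho^p$ for $p$ arbitrarily close to 1. This reduces the dependence on $R$ to a squared logarithm. To our knowledge, no such estimate was available for a self-bound mixture. Two ideas are borrowed. The first is Graf's use, in linear many-body scattering, of a multiplier that is constant on clusters [11]. The second is the projection formula of sticky particle dynamics [12], which we use to build such a multiplier for a continuous density.

Section II introduces the model and derives the Morawetz-type inequality. Section III states and proves the evaporation bound and shows in what sense it is optimal. Section IV lists the conclusions and what remains open.

## II. The model and Lagrangian approach

We use the dimensionless equations of Ref. [3] on the whole line, with the traps switched off:

$$
iu_t+\tfrac12u_{xx}+(g_{11}|u|^2+g_{12}|v|^2)u=0,\qquad
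iv_t+\tfrac12v_{xx}+(g_{22}|v|^2+g_{12}|u|^2)v=0. \tag{1}
$$

In the symbiotic regime $g_1=-g_{11}>0$, $g_2=-g_{22}>0$ and $g_{12}>\sqrt{g_1g_2}$. We write

$$
\psi=(u,v),\quad \rho_1=|u|^2,\quad \rho_2=|v|^2,\quad \rho=\rho_1+\rho_2,\quad N_i=\int\rho_i\,dx,\quad N=N_1+N_2 .
$$

The symbol $\|\cdot\|$ denotes the $L^2$ norm, and $\langle\cdot\rangle_T$ the average over any time interval of length $T$. The letters $C,c$ denote positive constants that depend only on the couplings.

The energy is $E=\frac12\|\psi_x\|^2+U$, where $U=\int P\,dx$ and

$$
P=\frac{g_1}2\rho_1^2+\frac{g_2}2\rho_2^2-g_{12}\rho_1\rho_2
=\frac{g_2}{2}(\rho_2-k\rho_1)^2-\frac\gamma2\rho_1^2,\qquad
k=\frac{g_{12}}{g_2},\quad \gamma=\frac{g_{12}^2-g_1g_2}{g_2}. \tag{2}
$$

Since $\rho^2\le2(\rho_2-k\rho_1)^2+2(1+k)^2\rho_1^2$, we have

$$
P\ge\kappa\rho^2-\kappa'\rho_1^2,\qquad \kappa=\frac{g_2}4,\quad \kappa'=\frac{g_2(1+k)^2+\gamma}{2}. \tag{3}
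$$

The inequality $\|\rho_1\|_\infty\le N_1^{1/2}\|\,|u|_x\|$ and conservation of energy give

$$
\int\rho_1^2\,dx\le N_1^{3/2}\|\,|u|_x\|,\qquad \|\psi_x(t)\|^2\le D^2:=4E+\gamma^2N_1^3. \tag{4}
$$

By the standard theory [13], Eqs. (1) are globally well posed in $H^1$, and the flow preserves finite variance and the Schwartz class. In the rest of this section $\psi$ is a nonzero Schwartz solution.

The total density and the current $j=\mathrm{Im}(\bar uu_x+\bar vv_x)$ obey

$$
\rho_t+j_x=0,\qquad j_t+S_x=0,\qquad S=|\psi_x|^2-\tfrac14\rho_{xx}+P. \tag{5}
$$

We smooth these laws on a length $\xi>0$ with the kernel $\eta(x)=(\pi\xi)^{-1}\mathrm{sech}(x/\xi)$. It satisfies

$$
\int\eta=1,\qquad |\eta'|\le\frac\eta\xi,\qquad |\eta''|\le\frac\eta{\xi^2},\qquad \int_{-\xi}^{\xi}\eta\ge\frac12,\qquad \int|x|\eta\le2\xi .
$$

Put $n=\eta*\rho>0$ and $J=\eta*j$, and define the pressure $\Pi=\eta*S-J^2/n$. The Cauchy-Schwarz inequality gives $J^2/n\le\eta*\big(|\psi_x|^2-(|u|_x)^2-(|v|_x)^2\big)$. Thus $\Pi$ is bounded and continuous, and

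$$
\Pi\ge\eta*\big[(|u|_x)^2+P\big]-\frac{n}{4\xi^2}. \tag{6}
$$

We label the atoms by $m(x,t)=\int_{-\infty}^xn\,dx'\in(0,N)$. Let $X(m,t)$ be the inverse function and $B(m,t)=\int_0^mX\,dm'$. Equations (5) give $X_t=J/n$ and $B_t=\int_{-\infty}^XJ\,dx$. Therefore

$$
\|X_t\|_{L^2(0,N)}\le D,\qquad B_{tt}=-\Pi\big(X(m,t),t\big). \tag{7}
$$

Moreover $B(0,t)=0$, and $B(N,t)$ is affine in $t$ by conservation of momentum.

Dense regions are detected by the maximal density

$$
b(x,t)=\sup_{x'\ne x}\frac{|m(x',t)-m(x,t)|}{|x'-x|}\ \ge\ n(x,t).
$$

The following lemma bounds the mean pressure with a weight that vanishes in those regions.

**Lemma 1.** *Let $0<s_1<s_2$. There is a function $0\le W(x,t)\le1$ such that*

1. *$W=0$ where $s_1b>2$;*
2. *$W\le s_2n$ where $s_2b\le1$;*
3. *$W\ge\frac12$ where both $s_1b\le\frac12$ and $s_2b>2$;*

*and*

$$
\Big\langle\int W\,\Pi\,dx\Big\rangle_T\le\frac{s_2N^{3/2}D}{T}. \tag{8}
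$$

*Proof.* Let $\mathcal I$ be the metric projection in $L^2(0,N)$ onto the cone of nondecreasing functions. We use two known facts.

- If $F(m)=\int_0^m\phi$ and $F^c$ is its convex envelope on $[0,N]$, then $\mathcal I\phi=(F^c)'$ (Ref. [12], Sec. 3).
- Like any projection onto a closed convex cone, $\mathcal I$ is a contraction and is the gradient of $\phi\mapsto\frac12\|\mathcal I\phi\|^2$ [14].

*The weight.* Fix $t$. Put $q=m-N/2$, $Y_s=\mathcal I(X-sq)$ and $F_s=\int_0^m(X-sq)$. Let $\Gamma_s$ be the closed set of points $x$ such that $F_s=F_s^c$ at $m=m(x)$. Equivalently, the tangent to $F_s$ at $m$ lies below $F_s$:

$$
\int_m^{m'}\big[X(m'')-X(m)\big]\,dm''\ge\frac s2(m'-m)^2\qquad\text{for all }m'. \tag{9}
$$

Hence $\Gamma_s$ shrinks as $s$ grows, and the limit $m'\to m$ shows that $sn\le1$ on $\Gamma_s$. If $sb\le1$, then $|X(m'')-X(m)|\ge s|m''-m|$, so (9) holds. Conversely, the left side of (9) is at most $|X(m')-X(m)|\,|m'-m|$. Therefore

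$$
\{sb\le1\}\subset\Gamma_s\subset\{sb\le2\}. \tag{10}
$$

Since $F_s'\to\mp\infty$ at $m=0,N$, every gap of $\Gamma_s$ is a bounded interval. As a function of $x$, $Y_s$ is continuous and nondecreasing. It equals $x-sq$ on $\Gamma_s$ and is constant on each gap. It is therefore 1-Lipschitz, and its derivative is almost everywhere

$$
w_s=(1-sn)\mathbf 1_{\Gamma_s}.
$$

The values of $x-sq$ at the two ends of a gap agree, so the length of a gap is $s$ times its $n$-mass. This gives $\int(1-w_s)\,dx=sN$.

Set $W=w_{s_1}-w_{s_2}$. It equals $(s_2-s_1)n$ on $\Gamma_{s_2}$, equals $1-s_1n$ on $\Gamma_{s_1}\setminus\Gamma_{s_2}$, and vanishes elsewhere. So $0\le W\le1$ and $\int W\,dx\le s_2N$. Properties 1–3 follow from (10).

*A convex functional.* On $L^2(0,N)$ define

$$
G(X)=\tfrac12\|Y_{s_1}\|^2-\tfrac12\|Y_{s_2}\|^2=\int_{s_1}^{s_2}\!\int_0^N q\,Y_s\,dm\,ds .
$$

Integration by parts gives

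$$
\int_0^NqY_s\,dm=\frac N2F_s(N)-\int_0^NF_s^c\,dm .
$$

Each value $F_s^c(m)$ is an infimum of affine functionals of $X$. Hence $G$ is convex. Its gradient $a=Y_{s_1}-Y_{s_2}$ satisfies $\|a\|\le s_2\|q\|\le\frac12s_2N^{3/2}$. By (7), the function $t\mapsto G(X(t))$ is Lipschitz with constant $\frac12s_2N^{3/2}D$. Along the solution $a_m\,dm=W\,dx$, and in particular $a$ is bounded.

*The estimate.* Write $\delta_\tau^2\phi(t)=\phi(t+\tau)+\phi(t-\tau)-2\phi(t)$. Convexity, integration by parts and (7) give

$$
\delta_\tau^2G\ge\int_0^Na\,\delta_\tau^2X\,dm=-\int_0^Na_m\,\delta_\tau^2B\,dm
=\int_0^Na_m\int_{-\tau}^{\tau}(\tau-|\tau'|)\,\Pi\big(X(m,t+\tau'),t+\tau'\big)\,d\tau'\,dm .
$$

There are no boundary terms, because $\delta_\tau^2B=0$ at $m=0$ and $m=N$. Divide by $\tau^2$ and integrate over the time interval. The left side is then at most twice the Lipschitz constant. As $\tau\to0$, the right side tends to $\iint W\Pi\,dx\,dt$ by dominated convergence. This proves (8). ∎

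## III. Analytical results

The main result bounds the density in terms of the minority atom number alone.

**Theorem.** *There is a constant $C$, depending only on the couplings, with the following property. For every $H^1$ solution of Eqs. (1), every $0<\theta\le\frac14$ and every $T\ge1$,*

$$
\Big\langle\int\rho^{1+\theta}\,dx\Big\rangle_T\le\frac{C}{\theta^2}\,N_1^{1+2\theta}+C'\,T^{-\theta/8}. \tag{11}
$$

*Here $C'$ depends only on the couplings, on $\theta$, and on upper bounds for $N$ and $D$.*

No smallness, symmetry or localization of the initial state is assumed. The majority number and the energy enter only the term that vanishes as $T\to\infty$. At $\theta=0$ no bound in terms of $N_1$ is possible, since the left side is then $N_1+N_2$. The proof is given in Sec. III D.

To count the retained atoms, let $\mathcal N_R(t)$ be the supremum of $\int_\Omega\rho\,dx$ over all sets $\Omega$ of total length $R$. This definition allows for several fragments moving at different speeds.

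**Corollary.** *For every $H^1$ solution and every $R>0$,*

$$
\limsup_{T\to\infty}\ \langle\mathcal N_R\rangle_T\le C\,N_1\ln^2(2+N_1R). \tag{12}
$$

*Proof.* Hölder's inequality gives $\mathcal N_R\le R^{\theta/(1+\theta)}\big(\int\rho^{1+\theta}\big)^{1/(1+\theta)}$. By Jensen's inequality and (11), the left side of (12) is at most $C\theta^{-2}N_1(1+N_1R)^{\theta}$. Take $1/\theta=4+\ln(1+N_1R)$. ∎

The corollary also restricts states that do not radiate, such as breathers. If such a state always keeps half of its atoms in some set of length $R$, then $N_2\le CN_1\ln^2(2+N_1R)$. A very large imbalance therefore requires $N_1R$ to be exponentially large in $\sqrt{N_2/N_1}$.

### A. Late-time densities

For states of finite variance, the pseudo-conformal law [10] adds information that needs no time averaging. This is an application of a standard method.

**Proposition 1.** *Suppose that $C_0=\frac12\int x^2\rho(x,0)\,dx+\frac12\max(E,0)$ is finite. Then for $t\ge1$*

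$$
\|\rho_2-k\rho_1\|^2\le\frac{\gamma^2N_1^3}{12g_2}+\frac{2C_0}{g_2t},\qquad
\|\rho\|_\infty^{3/2}\le C\Big(N_1^3+\frac{C_0}t\Big). \tag{13}
$$

*Proof.* Let $I=\frac12\int x^2\rho\,dx$ and $K=\frac12\|\partial_x(e^{-ix^2/2t}\psi)\|^2$. Put

$$
H=t^2(K+U)=I-tI'+t^2E .
$$

Equations (5) give $I''=2E-U$. Hence $H'=tU$ and $(H/t)'=-K\le0$. Since $U\le E$, we have $H(1)\le C_0$. Thus $K+U\le C_0/t$ for $t\ge1$. Bounding $K$ by the gradients of the moduli and using (2), we obtain

$$
\tfrac12\|\,|u|_x\|^2-\frac\gamma2\int\rho_1^2\,dx+\tfrac12\|\,|v|_x\|^2+\frac{g_2}2\|\rho_2-k\rho_1\|^2\le\frac{C_0}t .
$$

The sharp Gagliardo-Nirenberg inequality $\int\rho_1^2\le3^{-1/2}N_1^{3/2}\|\,|u|_x\|$ shows that the first two terms sum to at least $-\gamma^2N_1^3/24$. This gives the first bound in (13).

The same display and (4) give $\|\partial_x\sqrt\rho\|^2+\|\rho\|^2\le C(N_1^3+C_0/t)$. The second bound follows from $\|\rho\|_\infty^{3/2}\le\frac32\|\rho\|\,\|\partial_x\sqrt\rho\|$. ∎

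Combining (13) with (11) at $\theta=\frac14$ extends the theorem to all larger exponents. For states of finite variance,

$$
\limsup_{T\to\infty}\Big\langle\int\rho^p\,dx\Big\rangle_T\le C_p\,N_1^{2p-1}\qquad\text{for every }p>1, \tag{14}
$$

where the average is over $[0,T]$. Proposition 1 alone gives (14) only for $p\ge2$. For $p<2$, interpolation with the conserved norm would bring in a power of $N$.

### B. Survival of the symbiotic core

Evaporation need not be complete. Define

$$
\alpha=\frac{g_{12}+g_1}{g_{12}+g_2},\qquad \gamma_0=\frac{g_{12}^2-g_1g_2}{g_{12}+g_2},\qquad
\varphi(x)=\frac{\sqrt{\gamma_0}\,N_1}2\,\mathrm{sech}\frac{\gamma_0N_1x}2 .
$$

The pair $(\varphi,\sqrt\alpha\,\varphi)$ is the well-known symbiotic soliton with proportional components. Its energy is $E_0=-(1+\alpha)\gamma_0^2N_1^3/24$.

**Proposition 2.** *If $E\le E_0/2$, then at all times*

$$
\int\rho_1\rho_2\,dx\ge cN_1^3,\qquad
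\int\rho^p\,dx\ge cN_1^{2p-1}\ \ (1<p\le2),\qquad
\mathcal N_R\ge cN_1\ \ (R\ge C/N_1). \tag{15}
$$

*For every $N_2\ge\alpha N_1$, the hypothesis holds after release from a ground state of sufficiently weak traps $\beta_{1,2}x^2$ with $\beta_{1,2}\ge0$.*

*Proof.* The first bound follows from $E\ge-g_{12}\int\rho_1\rho_2$. By (2),

$$
\tfrac12\|u_x\|^2-\frac\gamma2\int\rho_1^2\,dx\le E\le\frac{E_0}2<0 .
$$

Hence $\int\rho_1^2\ge c_1N_1^3$, with $c_1>0$ depending only on the couplings. By (4) we also get $\|u_x\|\le\gamma N_1^{3/2}$, and so $\rho_1\le\gamma N_1^2$. The second bound now follows from $\int\rho_1^p\ge(\gamma N_1^2)^{p-2}\int\rho_1^2$.

The set $\{\rho_1>c_1N_1^2/2\}$ has length at most $2/(c_1N_1)$ and carries at least half of $\int\rho_1^2$. It therefore contains at least $c_1N_1/(2\gamma)$ atoms. This is the third bound.

For the last statement take the trial state

$$
u=\varphi,\qquad v=\sqrt\alpha\,\varphi+i\ell^{-1/2}\chi(x/\ell),
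$$

where $\chi$ is real, smooth and compactly supported, with $\int\chi^2=N_2-\alpha N_1$. Its energy tends to $E_0$ as $\ell\to\infty$. Fix $\ell$ large and then take $\beta_{1,2}$ small. The infimum of the trapped energy is then below $3E_0/4$. Removing the traps can only lower the energy. So every state within $|E_0|/4$ of that infimum has $E\le E_0/2$ after release. ∎

Thus, however large the imbalance, the power of $N_1$ in (11) cannot be improved, and (12) is optimal up to the logarithmic factor.

### C. Relevance to experimental conditions

The theorem applies to any preparation, including the harmonic and box-like traps of Ref. [3]. It requires no absorbing boundaries. We have not optimized $C$, so (12) should be read as a scaling law: loading more majority atoms cannot raise the retained number above a level set by $N_1$ and $R$.

The first bound in (13) is explicit. For $g_1=g_2=1$ and $g_{12}=1+\varepsilon$ with small $\varepsilon$, its late-time value is approximately $\varepsilon^2N_1^3/3$. The balanced soliton has $\|\rho_1\|^2=\varepsilon N_1^3/6$. On this scale the two densities lock to each other with a relative error of order $\sqrt\varepsilon$, whatever the initial imbalance.

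### D. Details of the proof

It suffices to prove (11) for nonzero Schwartz solutions. Indeed, on a finite time interval the solution depends continuously on its $H^1$ data, and $\int\rho^{1+\theta}$ is continuous on $H^1$.

We apply Lemma 1 at every density level $1/\lambda$, with a smoothing length adapted to that level, and then integrate over $\lambda$. Fix a parameter $\Lambda\ge1$, to be chosen in Step 4. The constants $C,c$ below depend on neither $\Lambda$, $\lambda$ nor $\theta$. We write $\rho(\Omega)=\int_\Omega\rho\,dx$.

**Step 1: a local scale.** For $\lambda>0$ put

$$
\xi=\sqrt{\Lambda\lambda},\qquad M_\lambda(y)=\lambda\,\sup_{r>0}\frac{\rho([y-r,y+r])}{r+\xi}.
$$

Directly from the definition, for $\lambda'\ge\lambda$,

$$
\Big(\frac{\lambda'}{\lambda}\Big)^{1/2}M_\lambda\le M_{\lambda'}\le\frac{\lambda'}{\lambda}M_\lambda,\qquad
M_\lambda(x)\le\Big(1+\frac{|x-y|}\xi\Big)M_\lambda(y). \tag{16}
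$$

There is therefore a unique $\sigma=\sigma(y,t)$ with $M_\sigma(y)=1$. It is continuous, and $\sigma\ge\Lambda/N^2$. For $L\ge1$ define the finite quantities

$$
Z=\int\sigma^{-\theta}\rho\,dx,\qquad Z_1=\int\sigma^{-\theta}\rho_1\,dx,\qquad Q=\int_{\sigma\le L}\sigma^{1-\theta}\rho^2\,dx .
$$

We claim that at each time

$$
Z\le\frac8\theta\,Q+2NL^{-\theta},\qquad Z_1\le N_1(2Z)^{2\theta/(1+2\theta)}. \tag{17}
$$

Suppose that $\sigma(y)<\lambda$. Then some interval $\Delta=(y-r,y+r)$ has $\rho(\Delta)>(r+\xi)/\lambda$. Every $x\in\Delta$ has $M_\lambda(x)>\frac12$, and so $\sigma(x)<4\lambda$ by (16). Consequently

$$
Z\ge(4\lambda)^{-\theta}\,\xi/\lambda\ge\tfrac12\lambda^{-\theta-1/2}.
$$

Letting $\lambda\downarrow\sigma(y)$ bounds $\sigma(y)^{-\theta}$ and proves the second inequality in (17).

The same intervals satisfy $|\Delta|<2\lambda\rho(\Delta)$. A compact subset of $\{\sigma<\lambda\}$ can be covered by finitely many of them, with no point in more than two. Hence

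$$
|\{\sigma<\lambda\}|\le4\lambda\,\rho(\{\sigma<4\lambda\}).
$$

It follows that

$$
\int\sigma^{-1-\theta}dx=(1+\theta)\int_0^\infty\lambda^{-2-\theta}\,|\{\sigma<\lambda\}|\,d\lambda\le\frac{4^{1+\theta}(1+\theta)}\theta\,Z\le\frac8\theta\,Z .
$$

The Cauchy-Schwarz inequality on $\{\sigma\le L\}$ now gives

$$
Z\le(8QZ/\theta)^{1/2}+NL^{-\theta}\le\frac Z2+\frac{4Q}\theta+NL^{-\theta}.
$$

This is the first inequality in (17).

**Step 2: the weight at one level.** Fix $\lambda$, write $M=M_\lambda$, and use the length $\xi=\sqrt{\Lambda\lambda}$ in Sec. II. We first show that

$$
\lambda n\le M,\qquad \tfrac14M\le\lambda b\le4M. \tag{18}
$$

For the first bound,

$$
n(x)=-\int_0^\infty\eta'(r)\,\rho([x-r,x+r])\,dr\le\Big(\frac12+\frac1\pi\Big)\frac{M(x)}\lambda .
$$

With (16), this shows that $\lambda n\le2M(x)$ within distance $\xi$ of $x$. For $r\ge\xi$,

$$
\int_{x-r}^{x+r}n\le\frac{M(x)}\lambda\int\eta(z)\,(r+|z|+\xi)\,dz\le\frac{4rM(x)}\lambda .
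$$

Together these estimates give $\lambda b\le4M$. The lower bound in (18) follows from

$$
\tfrac12\rho([x-r,x+r])\le\int_{x-r-\xi}^{x+r+\xi}n\le2(r+\xi)\,b(x).
$$

Now apply Lemma 1 with $s_1=\lambda/16$ and $s_2=64\lambda$. By (18), the weight has three properties.

- $W=0$ where $M>128$.
- $W\le256M$ everywhere. Indeed, either $s_2b\le1$ and $W\le64\lambda n$, or else $M>1/256$.
- $W\ge\frac12$ where $\frac14\le M\le2$.

Put $f=\eta*W$, so that $|f_x|\le f/\xi$. By the second inequality in (16), the three properties give, respectively,

$$
f\le Ce^{-M/128},\qquad f\le CM,\qquad f\ge\tfrac14\ \text{ where }\ \tfrac12\le M\le1 .
$$

The first inequality in (16) converts these bounds into

$$
(1+M^2)f\le C\,h_\lambda,\qquad f\ge\tfrac14\ \text{ where }\ \frac\sigma2\le\lambda\le\sigma,\qquad
h_\lambda:=\min\Big(\frac\lambda\sigma,\frac\sigma\lambda\Big)^{1/2}. \tag{19}
$$

**Step 3: the pressure at one level.** By (3) and (6),

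$$
\int W\Pi\,dx\ge\int f\Big[(|u|_x)^2+\kappa\rho^2-\kappa'\rho_1^2-\frac{\rho}{4\Lambda\lambda}\Big]dx . \tag{20}
$$

To control the attractive term, divide the line into cells $\Delta$ of length $\xi$. On each cell $f$ varies by at most a factor $e$. The minority mass $\nu=\int_\Delta\rho_1$ satisfies $\nu\le2\xi M(y)/\lambda$ for every $y\in\Delta$. Also,

$$
\sup_\Delta\rho_1\le\frac\nu\xi+2\nu^{1/2}\|\,|u|_x\|_{L^2(\Delta)}.
$$

Young's inequality then gives

$$
\kappa'\int_\Delta f\rho_1^2\le\int_\Delta f\,(|u|_x)^2+C\Big(\frac\nu\xi+\nu^2\Big)\int_\Delta f\rho_1
\le\int_\Delta f\,(|u|_x)^2+\frac{C\Lambda}\lambda\int_\Delta(1+M^2)f\rho_1 .
$$

We sum over the cells, insert the result in (20), and use (8) and (19). This yields

$$
\Big\langle\int_{\{\sigma/2\le\lambda\le\sigma\}}\rho^2\,dx\Big\rangle_T\le\frac C\lambda\Big\langle\int h_\lambda\Big(\Lambda\rho_1+\frac\rho\Lambda\Big)dx\Big\rangle_T+\frac{C\lambda N^{3/2}D}T . \tag{21}
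$$

**Step 4: integration over levels.** Multiply (21) by $\lambda^{-\theta}$ and integrate over $0<\lambda<L$. For $\theta\le\frac14$,

$$
\int_{\sigma/2}^{\sigma}\lambda^{-\theta}d\lambda\ge\tfrac12\sigma^{1-\theta},\qquad
\int_0^\infty\lambda^{-1-\theta}h_\lambda\,d\lambda\le6\,\sigma^{-\theta}.
$$

Hence, with a constant $C_1\ge1$ that depends only on the couplings,

$$
\langle Q\rangle_T\le C_1\Lambda\langle Z_1\rangle_T+\frac{C_1}\Lambda\langle Z\rangle_T+\frac{C_1L^{2-\theta}N^{3/2}D}{T}.
$$

Choose $\Lambda=16C_1/\theta$ and $L=T^{1/2}$. By the first inequality in (17), the middle term is at most $\frac12\langle Q\rangle_T+NL^{-\theta}$. After absorbing $\frac12\langle Q\rangle_T$, we obtain

$$
\langle Q\rangle_T\le C\theta^{-1}\langle Z_1\rangle_T+C'T^{-\theta/2}.
$$

Let $z=\langle Z+Q\rangle_T$. Both parts of (17) and Jensen's inequality give

$$
z\le C\theta^{-2}N_1\,z^{2\theta/(1+2\theta)}+C'T^{-\theta/2}.
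$$

By Young's inequality, the first term on the right is at most $z/2+C(\theta^{-2}N_1)^{1+2\theta}$. Since $\theta^{-4\theta}$ is bounded,

$$
z\le C\theta^{-2}N_1^{1+2\theta}+C'T^{-\theta/2}. \tag{22}
$$

**Step 5: removal of the local scale.** The elementary inequality $(\sigma\rho)^\theta\le1+\sigma\rho$ gives

$$
\int_{\sigma\le L}\rho^{1+\theta}\,dx\le Z+Q .
$$

If $\sigma(y)>L$, then $M_L(y)<1$. The interval of radius $\sqrt{\Lambda L}$ around $y$ therefore contains at most $2\sqrt{\Lambda/L}$ atoms. Since $|\rho_x|\le2\sqrt\rho\,|\psi_x|$,

$$
\rho(y)\le\frac1L+2\Big(2\sqrt{\Lambda/L}\Big)^{1/2}D\le C'L^{-1/4}.
$$

Thus $\int_{\sigma>L}\rho^{1+\theta}dx\le C'T^{-\theta/8}$. Together with (22), this proves (11). ∎

## IV. Conclusions

We have proved that the loss of excess atoms seen numerically in Ref. [3] occurs for every finite-energy state of Eqs. (1) with sufficiently large imbalance. In time average, the density is bounded in $L^p$, for $p$ arbitrarily close to 1, by the minority atom number alone. The dependence on that number is optimal. A region of length $R$ retains at most $CN_1\ln^2(2+N_1R)$ atoms. After release from a weak trap, a two-component core of at least $cN_1$ atoms survives for all time.

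We have not determined whether the logarithm in (12) can be removed, or whether (11) holds without time averaging. Nor do we claim that the remnant converges to a stationary soliton. For general data this is false: on the invariant subspace $v=\sqrt\alpha\,u$, Eqs. (1) reduce to the focusing cubic Schrödinger equation, which has breather solutions [15].
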